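\documentclass[10pt,conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,booktabs,cite}

\newtheorem{Definition}{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\mypar}[1]{\smallskip\noindent{\bf #1.}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\xs}{x^\star}
\newcommand{\hb}{\overline{h}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\nul}{null}

\title{Compressed Sensing With Side Information:\\
The Number of Measurements to Within One Half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a sparse signal from Gaussian measurements when a similar signal is known. Mota, Deligiannis, and Rodrigues bounded from above the number of measurements that $\ell_1$-$\ell_1$ minimization needs for this task. We prove that an explicit one-variable minimization gives the expected number of measurements with error at most $1/2$, for every dimension, signal, side information, and weight. The constant $1/2$ is optimal. As a consequence, we find the best weight, which in general is not $1$. The proof shows that the standard upper bound on the statistical dimension of a tangent cone is accurate to within $1$ for every convex regularizer, so it applies to $\ell_1$-$\ell_2$ minimization as well.
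\end{abstract}

\section{Introduction}

Let $\xs\in\R^n$ have $s$ nonzero entries, and let $y=A\xs$, where $A\in\R^{m\times n}$ has i.i.d.\ zero-mean Gaussian entries. In Compressed Sensing (CS), one estimates $\xs$ by choosing a convex function $f:\R^n\to\R$ and solving
\begin{equation}\label{Eq:P}
\underset{x}{\text{minimize}}\ \ f(x)\qquad\text{subject to}\quad Ax=y\,.
\end{equation}
We say that \eqref{Eq:P} \emph{succeeds} if $\xs$ is its only solution. Suppose the rows of $A$ arrive one at a time, and let $M$ be the smallest $m\ge0$ at which \eqref{Eq:P} succeeds. Further rows cannot undo a success, so the success probability with $m$ rows is $\Prob(M\le m)$.

\mypar{CS with side information}
A known vector $w$ that resembles $\xs$ can be built into \eqref{Eq:P} through
\[
f_1(x)=\|x\|_1+\beta\|x-w\|_1\qquad\text{or}\qquad f_2(x)=\|x\|_1+\tfrac{\beta}{2}\|x-w\|_2^2\,,
\]
with $\beta>0$. These choices are called $\ell_1$-$\ell_1$ and $\ell_1$-$\ell_2$ minimization. The main theorem of Mota, Deligiannis, and Rodrigues \cite[Thm.~3]{MDR14} concerns $f_1$ with $\beta=1$. It bounds the Gaussian width $\omega$ of the tangent cone at $\xs$ by
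\begin{equation}\label{Eq:MDR}
\omega^2\le 2\hb\log\Big(\frac{n}{s+\xi/2}\Big)+\frac75\Big(s+\frac\xi2\Big)\,,
\end{equation}
provided that $\hb>0$ and that $\xs$ and $w$ share a zero entry. The integers $\hb$ and $\xi$ describe the quality of $w$; see Definition~\ref{Def:Types}. The bound \eqref{Eq:MDR} yields a sufficient number of measurements, and it leaves two questions open: \textit{How many measurements are really needed? And which $\beta$ needs the fewest?}

\mypar{Our strategy}
Bounds such as \eqref{Eq:MDR} are obtained by estimating
\begin{equation}\label{Eq:Psi}
\Psi:=\inf_{t\ge0}\ \E\dist^2\big(g,\,t\,\partial f(\xs)\big)\,,\qquad g\sim\mathcal N(0,I_n)\,.
\end{equation}
The true threshold has the infimum inside the expectation. We prove that taking it outside costs at most $1$, whatever $f$ and $n$ are. It follows that
\[
|\E M-\Psi|\le\tfrac12\qquad\text{and}\qquad \Psi-2\le\omega^2\le\Psi\,.
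\]
For $f_1$ we then evaluate $\Psi$ without any loss. The outcome, Theorem~\ref{Thm:L1L1}, is our main result. It is two-sided, it covers all $\beta$, it makes no assumption on $\xs$ or $w$, and its upper bound is always strictly smaller than \eqref{Eq:MDR}.

\mypar{Related work}
Upper bounds for $\beta\ne1$ are given in \cite{MDR17}, and for several side information vectors in \cite{Luong}. The quantity \eqref{Eq:Psi} originates in the work of Stojnic \cite{Stojnic} and was developed into a general method in \cite{CRPW,ALMT}. A version with several scaling parameters appears in \cite{ZLL}. Thus the upper bounds by $\Psi$ are known, and our contribution is the converse.

The earlier converses that we know of have errors that grow with the problem. Amelunxen, Lotz, McCoy, and Tropp \cite[Thm.~4.3]{ALMT} treat norms. Their error term is $2\max\{\|c\|_2:c\in\partial f(\xs)\}/f(\xs/\|\xs\|_2)$, which is at best $2\sqrt{n/s}$ for the $\ell_1$-norm. This estimate is still in use, and it can be vacuous for very sparse signals \cite{Ky}. Foygel and Mackey \cite[Prop.~1]{FM} assume that $\partial f(\xs)$ is weakly decomposable and lose an additive constant in $\omega$, which amounts to an error of order $\omega$ in the number of measurements. Daei, Haddadi, Amini, and Lotz \cite{Daei} ask how accurate \eqref{Eq:Psi} is in general, and give an error bound that depends on $\omega$ and on $\partial f(\xs)$. Kuske and Petra \cite[Conj.~3.1]{KP} conjecture that it is accurate for certain regularizers that are not weakly decomposable. Theorem~\ref{Thm:Exchange} below bounds the error by $1$ in all these settings.

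Our choice of $\beta$ reduces to separate scalar problems, as does Flinth's choice of weights for weighted $\ell_1$ minimization \cite{Flinth}. We handle all weights at once by intersecting tangent cones, an idea taken from \cite{OJFEH}. The Gaussian shape of the transition was discovered by Goldstein, Nourdin, and Peccati \cite{GNP} and recently established in full generality by Kabluchko \cite{Kab}. We supply an explicit center and variance for it.

\section{Definitions And Geometry}

The \emph{tangent cone} of $f$ at $\xs$ is $T:=\cone\{x-\xs:f(x)\le f(\xs)\}$. Problem \eqref{Eq:P} succeeds if and only if $T\cap\nul(A)=\{0\}$ \cite[Prop.~2.1]{CRPW}. Let $C$ be the closure of $T$, let $C^\circ$ be its polar cone, and let $\Pi_C$ be the projection onto $C$. The \emph{Gaussian width} and the \emph{statistical dimension} are
\[
\omega:=\E\sup_{d\in T,\ \|d\|_2\le1}g^\top d=\E\dist(g,C^\circ)\,,\qquad
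\delta:=\E\dist^2(g,C^\circ)\,.
\]
We use the Gaussian Poincar\'e inequality in the form $\Var u(g)\le1$ for every $1$-Lipschitz $u$ \cite[Sec.~3.7]{BLM}. We also use the following known facts.

\begin{Theorem}[\cite{ALMT,SW,MT}]\label{Thm:Known}
Let $C\subset\R^n$ be a closed convex cone that is not a subspace, with statistical dimension $\delta$. Let $V\in\{0,\dots,n\}$ be the random variable whose distribution is given by the conic intrinsic volumes of $C$.
\begin{enumerate}
\item[(a)] \emph{(Crofton formula; \cite[Sec.~5]{ALMT}, \cite[Sec.~6.5]{SW})} For $m\ge0$,
\[
\Prob\big(C\cap\nul(A)\ne\{0\}\big)=2\,\Prob\big(V\in\{m+1,m+3,\dots\}\big)\,.
\]
If $C$ has interior points, this is also the probability that $\nul(A)$ meets the interior of $C$.
\item[(b)] \emph{(\cite[Props.~4.3, 4.4]{MT})} $\E V=\delta$ and $\Var V=\Var\big(\dist^2(g,C^\circ)\big)-2\delta$.
\item[(c)] \emph{(\cite[Cor.~4.10]{MT})} For $\lambda>0$, $\Prob(|V-\delta|\ge\lambda)\le2\exp\big(-\lambda^2/(4\delta+4\lambda/3)\big)$.
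\end{enumerate}
\end{Theorem}

\mypar{Slices of a convex set}
The cone $C^\circ$ is swept out by the sets $t\,\partial f(\xs)$, $t\ge0$. In $\delta$, each $g$ selects the set nearest to it. In $\Psi$, a single set must serve every $g$. The next theorem compares the two situations for any convex family of sets. All proofs are in Section~\ref{Sec:Proofs}.

\begin{Theorem}[Exchange of infimum and expectation]\label{Thm:Exchange}
Let $\mathcal K\subset\R^k\times\R^n$ be nonempty and convex. Put $K_t:=\{c:(t,c)\in\mathcal K\}$ and $K:=\bigcup_tK_t$. Then
\begin{equation}\label{Eq:Exchange}
\E\dist^2(g,K)\ \le\ \inf_{t:\,K_t\ne\emptyset}\E\dist^2(g,K_t)\ \le\ \E\dist^2(g,K)+k\,.
\end{equation}
\end{Theorem}

To see the geometry, let $K=\R^n$ be swept out by the hyperplanes $K_t=\{c:c_1=t\}$. The price of fixing $t$ is $(g_1-t)^2$, the square of a signed distance. At $t=0$ this signed distance is centered, and the average price is exactly $1$. We show that every one-parameter convex family behaves in this way: the price is the square of a signed $1$-Lipschitz function of $g$, and some $t$ centers that function. Theorems~\ref{Thm:Known} and~\ref{Thm:Exchange} together give the following.

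\begin{Theorem}[General regularizers]\label{Thm:General}
Let $f:\R^n\to\R$ be convex. Assume that $0\notin\partial f(\xs)$ or that $f$ is polyhedral. Then
\begin{equation}\label{Eq:General}
\Psi-1\le\delta\le\Psi\,,\qquad \Psi-2\le\omega^2\le\Psi\,,\qquad |\E M-\Psi|\le\tfrac12\,.
\end{equation}
Moreover, for $\lambda>0$ and $\epsilon:=2\exp\big(-\lambda^2/(4\Psi+4\lambda/3)\big)$,
\begin{equation}\label{Eq:Tails}
\Prob(M\le m)\ge1-\epsilon\ \ \text{if } m\ge\Psi+\lambda\,,\qquad
\Prob(M\le m)\le\epsilon\ \ \text{if } m\le\Psi-1-\lambda\,.
\end{equation}
\end{Theorem}

\mypar{Five types of components}
To compute $\Psi$ for $f_1$, let $S_1$ and $S_2$ be the subdifferentials at $\xs$ of $\|\cdot\|_1$ and $\|\cdot-w\|_1$. For $t_1,t_2\ge0$, the set $t_1S_1+t_2S_2$ is a product of $n$ intervals. Their endpoints are expressed by
\begin{equation}\label{Eq:ab}
a:=t_1+t_2\,,\qquad b:=t_2-t_1\,.
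\end{equation}

\begin{Definition}[Types of components]\label{Def:Types}
Each index $i$ has exactly one of the types below. The first two are those of \cite{MDR14}. The last column gives the $i$th factor of $t_1S_1+t_2S_2$, up to reflection about $0$.
\begin{center}\normalfont
\begin{tabular}{llcc}
\toprule
Type & Condition & Count & Interval\\
\midrule
bad & $\xs_i(\xs_i-w_i)>0$ & $\hb$ & $\{a\}$\\
good & $\xs_i(\xs_i-w_i)<0$ & $h$ & $\{b\}$\\
exact & $w_i=\xs_i\ne0$ & $r$ & $[-b,a]$\\
spurious & $w_i\ne\xs_i=0$ & $p$ & $[b,a]$\\
null & $w_i=\xs_i=0$ & $z$ & $[-a,a]$\\
\bottomrule
\end{tabular}
\end{center}
We set $\xi:=p-r$ and $\sigma:=s+\xi/2=\hb+h+(r+p)/2$, so that $2z+r+p=2(n-\sigma)$.
\end{Definition}

\section{Two-Sided Bounds For $\ell_1$-$\ell_1$ and $\ell_1$-$\ell_2$ Minimization}

Let $\gamma\sim\mathcal N(0,1)$ have density $\varphi$ and distribution function $\Phi$. Our results are stated in terms of the convex functions
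\begin{align*}
\psi(t)&:=\E(\gamma-t)_+^2=(1+t^2)\big(1-\Phi(t)\big)-t\varphi(t)\,,\\
U(a)&:=\hb(1+a^2)+2(n-\sigma)\psi(a)\,,\\
W(b)&:=h(1+b^2)+r\psi(b)+p\psi(-b)\,.
\end{align*}
We write $M_\beta$ for $M$ when $f=f_1$ has weight $\beta$.

\begin{Theorem}[$\ell_1$-$\ell_1$ minimization]\label{Thm:L1L1}
Let $\xs,w\in\R^n$ and $\beta>0$ be arbitrary, let $f=f_1$, and define
\begin{equation}\label{Eq:PsiBeta}
\Psi_\beta:=\inf_{a\ge0}\Big\{U(a)+W\Big(\frac{\beta-1}{\beta+1}\,a\Big)\Big\}\,.
\end{equation}
\begin{enumerate}
\item[(a)] We have
\[
\Psi_\beta-2\le\omega^2\le\Psi_\beta\,,\qquad |\E M_\beta-\Psi_\beta|\le\tfrac12\,,
\]
and \eqref{Eq:Tails} holds with $\Psi=\Psi_\beta$.
\item[(b)] For $\beta=1$, $\Psi_1=\sigma+\inf_{a\ge0}\{\hb a^2+2(n-\sigma)\psi(a)\}$. If $\hb=0$, then $\Psi_1=\sigma$. If $\hb>0$, then
\begin{equation}\label{Eq:Closed}
\Psi_1\ \le\ \sigma+2\hb\log\Big(1+\frac{n-\sigma}{2\hb}\Big)\ \le\ 2\hb\log\frac n\sigma+\Big(1+\frac1e\Big)\sigma\,.
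\end{equation}
\item[(c)] Over all $n$, $\xs$, and $w$, the difference $\E M_1-\Psi_1$ has maximum $1/2$ and infimum $-1/2$.
\end{enumerate}
\end{Theorem}

Since $1+1/e<7/5$, even the weaker bound in \eqref{Eq:Closed} improves on \eqref{Eq:MDR}. The gain from $\Psi_1$ itself can be much larger; see Section~\ref{Sec:Num}. By (a), no upper bound on $\omega^2$ can improve on $\Psi_\beta$ by more than $2$ in any instance.

Because (a) is two-sided, minimizing $\Psi_\beta$ over $\beta$ also minimizes $\E M_\beta$, to within one measurement. The next theorem carries out this minimization.

\begin{Theorem}[Choice of $\beta$]\label{Thm:Beta}
Assume $\hb>0$ and $z>0$, and let $a_\star$ be the minimizer of $U$.
\begin{enumerate}
\item[(a)] The weight $\beta=1$ minimizes $\Psi_\beta$ if and only if $\xi=0$.
\item[(b)] If $W$ has a minimizer $b_\star$ with $|b_\star|<a_\star$, then $\Psi_\beta$ is minimized at $\beta_\star=(a_\star+b_\star)/(a_\star-b_\star)$, where it equals $U(a_\star)+W(b_\star)$.
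\item[(c)] Let $\hat\beta>0$ be any measurable function of $\xs$, $w$, and all the measurement vectors. Then $\E M_{\hat\beta}\ge\inf_{\beta>0}\E M_\beta-2$.
\end{enumerate}
\end{Theorem}

The upper bounds of \cite{MDR17} are smallest at $\beta=1$, a choice that has the merit of requiring no knowledge of $\xs$. Part (a) shows that this choice has a cost when $\xi\ne0$. Since $\Psi_\beta$ is homogeneous of degree one in the five counts, the cost grows linearly with $n$ when their proportions are fixed. Part (c) says that an oracle who tries every $\beta$ on the actual matrix saves at most two measurements, on average, over the best fixed weight.

For $\ell_1$-$\ell_2$ minimization, let $I$ be the support of $\xs$ and put $v_\beta:=\sum_{i\in I}\big(\sign(\xs_i)+\beta(\xs_i-w_i)\big)^2$.

\begin{Theorem}[$\ell_1$-$\ell_2$ minimization]\label{Thm:L1L2}
Let $f=f_2$ with any $\beta>0$. If $\xs$ minimizes $f_2$ on $\R^n$, then $M=0$. Otherwise \eqref{Eq:General} and \eqref{Eq:Tails} hold with
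\begin{equation}\label{Eq:L1L2}
\Psi=s+\inf_{t\ge0}\Big\{v_\beta t^2+\sum_{i\notin I}\Big[\psi\big(t(1-\beta w_i)\big)+\psi\big(t(1+\beta w_i)\big)\Big]\Big\}\,.
\end{equation}
\end{Theorem}

For classical CS, where $f=\|\cdot\|_1$, the same formula holds with $\beta=0$. By convexity, each bracket in \eqref{Eq:L1L2} is at least $2\psi(t)$. Hence, whenever $v_\beta\ge s>0$, $\ell_1$-$\ell_2$ minimization saves at most one measurement on average over classical CS. This agrees with the weak performance of $f_2$ observed in \cite{MDR14}.

Our last result describes the whole success curve. It is the only one that depends on the preprint \cite{Kab}. When $0\notin\partial f(\xs)$, the infimum in \eqref{Eq:Psi} is attained at some $t_\star$, and we define
\[
\nu:=\Var\big(\dist^2(g,t_\star\partial f(\xs))\big)-2\Psi\,.
\]

\begin{Theorem}[Shape of the transition]\label{Thm:Shape}
Along any sequence of problems \eqref{Eq:P} with $0\notin\partial f(\xs)$ and $\nu\to\infty$,
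\[
\sup_{m\ge0}\Big|\Prob(M\le m)-\Phi\Big(\frac{m-\Psi}{\sqrt\nu}\Big)\Big|\longrightarrow0\,.
\]
For $f_1$ with $\beta=1$ and $\hb>0$, let $a_\star$ minimize $U$ and put $\psi_\star:=\psi(a_\star)$. Then
\begin{equation}\label{Eq:Nu}
\nu=2(n-\sigma)a_\star^2\psi_\star+2z\psi_\star(1-2\psi_\star)+(r+p)\big(\tfrac14-\psi_\star^2\big)\,.
\end{equation}
\end{Theorem}

\section{Numerical Results}\label{Sec:Num}

We evaluate the formulas on the example of \cite[Fig.~2]{MDR14}; no simulation is involved. There $n=1000$, $s=70$, $\hb=h=11$, $r=48$, $p=6$, and $z=924$, so $\sigma=49$. The minimizers of $U$ and $W$ are $a_\star\simeq1.902$ and $b_\star\simeq0.494$.
\begin{center}
\begin{tabular}{lccc}
\toprule
Method & Bound on $\omega^2$ used in \cite{MDR14} & $\Psi$ & Range of $\E M$\\
\midrule
Classical CS & $470.3$ & $258.1$ & $257.6$--$258.6$\\
$\ell_1$-$\ell_1$, $\beta=1$ & $135.0$ & $103.4$ & $102.9$--$103.9$\\
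$\ell_1$-$\ell_1$, $\beta_\star\simeq1.70$ & & $95.4$ & $94.9$--$95.9$\\
\bottomrule
\end{tabular}
\end{center}
The bound \eqref{Eq:MDR} exceeds the true mean by about $30\%$. Replacing $\beta=1$ with $\beta_\star$ saves about eight more measurements. For $\beta=1$, \eqref{Eq:Nu} gives $\sqrt\nu\simeq9.0$.

\section{Proofs}\label{Sec:Proofs}

We abbreviate $d_B(x):=\dist(x,B)$. If $B$ is nonempty, closed, and convex, then $d_B^2$ is continuously differentiable, with gradient $2(x-\Pi_Bx)$.

\begin{Lemma}\label{Lem:Lip}
Let $B\subset K$ be nonempty closed convex sets in $\R^n$, and let $D:=d_B^2-d_K^2$. Then $\|\nabla D\|_2^2\le4D$, and $\sqrt D$ is $1$-Lipschitz.
\end{Lemma}

\begin{proof}
Let $c=\Pi_Bx$ and $c'=\Pi_Kx$. Since $c\in K$, we have $(x-c')^\top(c-c')\le0$. Therefore
\[
D(x)=\|c-c'\|_2^2-2(x-c')^\top(c-c')\ \ge\ \|c-c'\|_2^2=\tfrac14\|\nabla D(x)\|_2^2\,.
\]
So the gradient of $\sqrt{D+\eta}$ has norm at most $1$ for every $\eta>0$. Let $\eta\to0$.
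\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Exchange}]
The first inequality holds because $K_t\subset K$. We prove the second in three steps.

\emph{Step 1: $\mathcal K$ compact and $k=1$.}
The values of $t$ with $K_t\ne\emptyset$ form an interval $[t_{\min},t_{\max}]$. For fixed $x$, the function $F(t,x):=d_{K_t}^2(x)$ is convex on this interval because $\mathcal K$ is convex. It is lower semicontinuous because $\mathcal K$ is compact. A finite convex function on a compact interval is also upper semicontinuous, so $F(\cdot,x)$ is continuous. Define
\[
K_t^-:=\bigcup_{t'\le t}K_{t'}\,,\qquad K_t^+:=\bigcup_{t'\ge t}K_{t'}\,,\qquad
\rho_t^\pm:=\big(d^2_{K_t^\pm}-d_K^2\big)^{1/2}\,,\qquad u_t:=\rho_t^--\rho_t^+\,.
\]
The sets $K_t^\pm$ and $K$ are projections of nonempty compact convex sets. By Lemma~\ref{Lem:Lip}, both $\rho_t^-$ and $\rho_t^+$ are $1$-Lipschitz.

Let $t_x$ minimize $F(\cdot,x)$. If $t_x\ge t$, then $\rho_t^+(x)=0$. Also, $F(\cdot,x)$ is then nonincreasing on $[t_{\min},t]$, so $d^2_{K_t^-}(x)=F(t,x)$. The case $t_x\le t$ is symmetric. In both cases,
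\begin{equation}\label{Eq:u}
\rho_t^-(x)\,\rho_t^+(x)=0\qquad\text{and}\qquad u_t(x)^2=d^2_{K_t}(x)-d_K^2(x)\,.
\end{equation}

We claim that $|u_t(x)-u_t(x')|\le\|x-x'\|_2$. By \eqref{Eq:u}, $u_t=\rho_t^-$ on $\{u_t\ge0\}$ and $u_t=-\rho_t^+$ on $\{u_t\le0\}$. This proves the claim when $x$ and $x'$ lie in the same one of these two sets. Otherwise the continuous function $u_t$ vanishes at some point $x''$ of the segment $[x,x']$, and
\[
|u_t(x)-u_t(x')|\le\|x-x''\|_2+\|x''-x'\|_2=\|x-x'\|_2\,.
\]

It remains to choose $t$. The functions $d^2_{K_t^-}(x)=\min_{t'\le t}F(t',x)$ and $d^2_{K_t^+}(x)=\min_{t'\ge t}F(t',x)$ are continuous in $t$, and $|u_t(x)|\le\|x\|_2+\max_{c\in K}\|c\|_2$. By dominated convergence, $t\mapsto\E u_t(g)$ is continuous. At $t=t_{\min}$ we have $K_t^+=K$, so $u_t\ge0$. At $t=t_{\max}$ we have $K_t^-=K$, so $u_t\le0$. Hence $\E u_t(g)=0$ for some $t$. For this $t$, \eqref{Eq:u} and the Poincar\'e inequality give
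\[
\E d^2_{K_t}(g)-\E d_K^2(g)=\E u_t(g)^2=\Var u_t(g)\le1\,.
\]

\emph{Step 2: $\mathcal K$ compact and $k>1$.}
We use induction on $k$. Write $t=(t_1,t')\in\R\times\R^{k-1}$, and apply Step 1 to the image of $\mathcal K$ under $(t_1,t',c)\mapsto(t_1,c)$. This gives a value $t_1$ for which $L:=\bigcup_{t'}K_{(t_1,t')}$ is nonempty and $\E d_L^2(g)\le\E d_K^2(g)+1$. Now apply the induction hypothesis to the compact convex set $\{(t',c):(t_1,t',c)\in\mathcal K\}$, whose slices have union $L$.

\emph{Step 3: general $\mathcal K$.}
Take a dense sequence in $\mathcal K$, and let $\mathcal K^{(j)}$ be the convex hull of its first $j$ terms. Define $K_t^{(j)}$ and $K^{(j)}$ accordingly. Since $K^{(j)}_t\subset K_t$, the compact case gives $\inf_t\E d^2_{K_t}(g)\le\E d^2_{K^{(j)}}(g)+k$. As $j\to\infty$, $d_{K^{(j)}}$ decreases pointwise to $d_K$, and dominated convergence yields \eqref{Eq:Exchange}.
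\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:General}]
Let $S:=\partial f(\xs)$, a nonempty compact convex set. If $0\notin S$, then $C^\circ=\cone S$ \cite[Cor.~23.7.1]{Roc}; in this case $T$ has interior points and lies in a half-space. If $f$ is polyhedral, then $S$ is a polytope and $T=\{d:\max_{c\in S}c^\top d\le0\}$; so $T=C$, and again $C^\circ=\cone S$.

Theorem~\ref{Thm:Exchange}, applied to the convex set $\{(t,tc):t\ge0,\ c\in S\}$, gives $\Psi-1\le\delta\le\Psi$. The bounds on $\omega^2$ follow, since $\delta-\omega^2=\Var d_{C^\circ}(g)\in[0,1]$.

Suppose first that $C$ is not a subspace. Either $T=C$, or $T$ lies between $C$ and its nonempty interior. So Theorem~\ref{Thm:Known}(a) gives
\begin{equation}\label{Eq:Crofton}
\Prob(M>m)=2\,\Prob\big(V\in\{m+1,m+3,\dots\}\big)\,,\qquad m\ge0\,.
\end{equation}
The case $m=0$ shows that $V$ is odd with probability $1/2$. Summing over $m$,
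\begin{equation}\label{Eq:Mean}
\E M=2\,\E\lceil V/2\rceil=\E V+\Prob(V\text{ is odd})=\delta+\tfrac12\,.
\end{equation}
Thus $|\E M-\Psi|\le1/2$. By \eqref{Eq:Crofton} we also have $\Prob(M>m-1)+\Prob(M>m)=2\Prob(V\ge m)$. Since $\Prob(M>m)$ is nonincreasing in $m$,
\begin{equation}\label{Eq:Sandwich}
\Prob(V\le m-1)\le\Prob(M\le m)\le\Prob(V\le m)\,.
\end{equation}
Both \eqref{Eq:Mean} and \eqref{Eq:Sandwich} are standard consequences of the Crofton formula. If $m\ge\Psi+\lambda$, then $\Prob(M>m)\le\Prob(V\ge\delta+\lambda)$. If $m\le\Psi-1-\lambda$, then $\Prob(M\le m)\le\Prob(V\le\delta-\lambda)$. Now \eqref{Eq:Tails} follows from Theorem~\ref{Thm:Known}(c) and $\delta\le\Psi$.

Suppose now that $C$ is a subspace. By the first paragraph, $0\in S$ and $T=C$. The sets $tS$ then increase with $t$, so $\Psi=\delta$ by dominated convergence. Almost surely $M=\dim C=\delta$, and all the claims hold.
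\end{proof}

For the remaining proofs, put $\psi_0:=1-\Phi$ and $\psi_j(t):=\E(\gamma-t)_+^j$ for $j\ge1$, so that $\psi=\psi_2$. Differentiation and Gaussian integration by parts give
\begin{equation}\label{Eq:Rec}
\psi_j'=-j\psi_{j-1}\quad(j\ge1)\,,\qquad \psi_j(t)=(j-1)\psi_{j-2}(t)-t\psi_{j-1}(t)\quad(j\ge2)\,.
\end{equation}
For $l\le l'$ we have
\begin{equation}\label{Eq:Interval}
\E\dist^2(\gamma,[l,l'])=\psi(l')+\psi(-l)\,,
\end{equation}
and this equals $1+l^2$ when $l=l'$.

\begin{proof}[Proof of Theorem~\ref{Thm:L1L1}]
(a) Summing \eqref{Eq:Interval} over the intervals of Definition~\ref{Def:Types} gives
\begin{equation}\label{Eq:UW}
\E\dist^2(g,\,t_1S_1+t_2S_2)=U(a)+W(b)\,,
\end{equation}
with $a$ and $b$ as in \eqref{Eq:ab}. The set $t\,\partial f_1(\xs)=tS_1+t\beta S_2$ corresponds to $a=(\beta+1)t$ and $b=(\beta-1)t$. Hence $\Psi=\Psi_\beta$. Since $f_1$ is polyhedral, Theorem~\ref{Thm:General} applies.

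(b) The formula for $\Psi_1$ follows from $\hb+W(0)=\sigma$. If $\hb=0$, let $a\to\infty$. If $\hb>0$, then $\Psi_1=\sigma+\hb\,\Gamma\big((n-\sigma)/\hb\big)$, where
\[
\Gamma(\kappa):=\min_{t\ge0}\{t^2+2\kappa\psi_2(t)\}\,.
\]
The first bound in \eqref{Eq:Closed} therefore amounts to $\Gamma(\kappa)\le2\log(1+\kappa/2)$ for $\kappa\ge0$.

By the Cauchy--Schwarz inequality, $\psi_0/\psi_1\ge\psi_1/\psi_2\ge\psi_2/\psi_3$. Hence
\[
\Big(\log\frac{\psi_3}{\psi_1\psi_2}\Big)'=\frac{\psi_0}{\psi_1}+2\frac{\psi_1}{\psi_2}-3\frac{\psi_2}{\psi_3}\ge0\,.
\]
Since $\psi_3(0)=2\psi_1(0)$ and $\psi_2(0)=1/2$, we get $\psi_3\ge4\psi_1\psi_2$ on $[0,\infty)$. The minimizer $t$ in $\Gamma(\kappa)$ solves $t=2\kappa\psi_1(t)$ and depends smoothly on $\kappa$, so $\Gamma'(\kappa)=2\psi_2(t)$. Using $t\psi_2=2\psi_1-\psi_3$,
\[
\Big(1+\frac\kappa2\Big)\Gamma'(\kappa)=2\psi_2+\frac{t\psi_2}{2\psi_1}=1+2\psi_2-\frac{\psi_3}{2\psi_1}\le1\,.
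\]
Integrating from $\Gamma(0)=0$ proves the first bound. For the second, note that $0<\sigma\le n$ and
\[
\frac\sigma n\Big(1+\frac{n-\sigma}{2\hb}\Big)=\frac\sigma n+\Big(1-\frac\sigma n\Big)\frac{\sigma}{2\hb}\le\max\Big\{1,\frac\sigma{2\hb}\Big\}\le\exp\Big(\frac{\sigma}{2e\hb}\Big)\,,
\]
because $\log x\le x/e$. Take logarithms and multiply by $2\hb$.

(c) If $w=\xs\ne0$, then $0\in\partial f_1(\xs)$, so $\Psi_1=\delta$. The cone $T$ is an orthant of dimension $s$, and \eqref{Eq:Mean} gives $\E M_1-\Psi_1=1/2$.

For the infimum, take $w=0$, $z=\lceil n^{3/4}\rceil$, and $s=n-z$, with $n$ large and the first $s$ entries of $\xs$ positive. Then $\delta=\E\min_{a\ge0}F(a,g)$ and $\Psi_1=\min_{a\ge0}\E F(a,g)=\E F(a_\star,g)$, where
\[
F(a,g)=\sum_{i\le s}(g_i-a)^2+\sum_{i>s}(|g_i|-a)_+^2\,.
\]
Stationarity gives $sa_\star=z\,\E(|\gamma|-a_\star)_+\ge z(\sqrt{2/\pi}-a_\star)$, so $na_\star\ge z\sqrt{2/\pi}$. Let $X:=-\frac12\partial_aF(a_\star,g)$. It has mean zero, and it is a sum of $n$ independent terms with uniformly bounded fourth central moments. The first $s$ terms have variance $1$. Thus $\E X^2\ge s$ and $\E X^4=O(n^2)$.

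Since $\partial_aF$ is $2n$-Lipschitz in $a$, we have $F(a_\star+X/n,g)\le F(a_\star,g)-X^2/n$. The point $a_\star+X/n$ is nonnegative whenever $|X|\le na_\star$. Therefore
\[
\Psi_1-\delta\ \ge\ \frac1n\,\E\big[X^2\,1_{\{|X|\le na_\star\}}\big]\ \ge\ \frac1n\Big(\E X^2-\frac{\E X^4}{(na_\star)^2}\Big)\ \ge\ 1-O(n^{-1/4})\,.
\]
By \eqref{Eq:Mean} and (a), $\E M_1-\Psi_1\to-1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Beta}]
The ratio $(\beta-1)/(\beta+1)$ ranges over $(-1,1)$. By continuity,
\[
\Psi_{\min}:=\inf_{\beta>0}\Psi_\beta=\inf_{|b|\le a}\{U(a)+W(b)\}\,.
\]
The function $U$ is strictly convex and coercive, and $U'(0)<0$ because $z>0$. So $a_\star>0$, and $\Psi_1=U(a_\star)+W(0)$. The function $W$ is convex, with $W'(0)=\xi\sqrt{2/\pi}$. If $\xi=0$, then $(a_\star,0)$ minimizes $U(a)+W(b)$. If $\xi\ne0$, a small change of $b$ lowers the value. This proves (a). Part (b) follows by solving $(\beta-1)/(\beta+1)=b_\star/a_\star$.

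For (c), let $T_0$ be the intersection of the tangent cones of $\|\cdot\|_1$ and $\|\cdot-w\|_1$ at $\xs$. It is polyhedral, with polar $\bigcup_{t_1,t_2\ge0}(t_1S_1+t_2S_2)$. It is not a subspace: for a bad index $i$, it contains $-\sign(\xs_i)e_i$ but not the opposite vector. By \eqref{Eq:UW} and Theorem~\ref{Thm:Exchange} with $k=2$, its statistical dimension is at least $\Psi_{\min}-2$.

Let $M_0$ be the first $m$ with $T_0\cap\nul(A)=\{0\}$. The tangent cone of $f_1$ contains $T_0$ for every $\beta$, so $M_{\hat\beta}\ge M_0$. The derivation of \eqref{Eq:Mean} applies to $T_0$. Together with Theorem~\ref{Thm:L1L1}(a), it gives
\[
\E M_0\ge\Psi_{\min}-\tfrac32\ge\inf_{\beta>0}\E M_\beta-2\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:L1L2}]
The first claim holds because $f_2$ is strictly convex. Otherwise $0\notin\partial f_2(\xs)$, and Theorem~\ref{Thm:General} applies. The set $\partial f_2(\xs)$ is the product of the points $\sign(\xs_i)+\beta(\xs_i-w_i)$, $i\in I$, and the intervals $[-1-\beta w_i,\,1-\beta w_i]$, $i\notin I$. So \eqref{Eq:Interval} gives \eqref{Eq:L1L2}.
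\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Shape}]
Put $\tau^2:=\Var V$. We use two results of Kabluchko \cite[Sec.~1]{Kab}, both valid for arbitrary closed convex cones:
\begin{enumerate}
\item[(K1)] $\tau^2\ge\frac43\|\E\Pi_C(g)\|_2^2$;
\item[(K2)] if $\tau\to\infty$ along a sequence of cones, then $(V-\delta)/\tau$ converges in distribution to $\mathcal N(0,1)$.
\end{enumerate}
We compare $\nu$ with $\tau^2$ through the Hermite expansion, as used for $\tau^2$ in \cite{Kab}. For a function $G$ of $g$, let $G_j$ be its Hermite component of degree $j$, so that $\E\|\nabla G\|_2^2=\sum_jj\,\E G_j^2$. Define
\[
q(G):=\Var G-\tfrac12\E\|\nabla G\|_2^2=\sum_{j\ge1}\big(1-\tfrac j2\big)\E G_j^2\,,\qquad
\|G\|_*^2:=\sum_{j\ge1}\big|1-\tfrac j2\big|\,\E G_j^2\le\tfrac12\E\|\nabla G\|_2^2\,.
\]
Let $H:=d^2_{C^\circ}$, $F:=d^2_{t_\star\partial f(\xs)}$, and $D:=F-H$. We have $\|\nabla F\|_2^2=4F$ and $\|\nabla H\|_2^2=4H$. So $q(F)=\nu$ and, by Theorem~\ref{Thm:Known}(b), $q(H)=\tau^2$.

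Lemma~\ref{Lem:Lip} and Theorem~\ref{Thm:General} give $\|D\|_*^2\le2\E D=2(\Psi-\delta)\le2$. Since $\nabla H=2\Pi_C$, we have $\E H_1^2=4\|\E\Pi_C(g)\|_2^2$. By (K1), $\|H\|_*^2=\E H_1^2-q(H)\le2\tau^2$. The Cauchy--Schwarz inequality now yields
\[
|\nu-\tau^2|=|q(H+D)-q(H)|\le2\|H\|_*\|D\|_*+\|D\|_*^2\le4\tau+2\,.
\]
So $\nu\to\infty$ implies $\tau\to\infty$ and $\nu/\tau^2\to1$. By (K2), \eqref{Eq:Sandwich}, and $|\Psi-\delta|\le1$, the variable $(M-\Psi)/\sqrt\nu$ converges in distribution to $\mathcal N(0,1)$. The distribution functions converge uniformly because $\Phi$ is continuous.

To prove \eqref{Eq:Nu}, take $a=a_\star$ and $b=0$ in Definition~\ref{Def:Types}. By independence, $\nu=\sum_i(\Var Y_i-2\E Y_i)$, where $Y_i$ is the squared distance from $g_i$ to the $i$th interval. With each $\psi_j$ evaluated at $a_\star$, the $i$th term equals
\[
\begin{cases}
2a_\star^2&\text{if $i$ is bad,}\\
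0&\text{if $i$ is good,}\\
(\psi_4-3\psi_2)+\frac14-\psi_2^2&\text{if $i$ is exact or spurious,}\\
2(\psi_4-3\psi_2)+2\psi_2(1-2\psi_2)&\text{if $i$ is null.}
\end{cases}
\]
By \eqref{Eq:Rec}, $\psi_4-3\psi_2=a_\star^2\psi_2-2a_\star\psi_1$, and this term occurs $2(n-\sigma)$ times in the sum. The equation $U'(a_\star)=0$ reads $\hb a_\star=2(n-\sigma)\psi_1$. So the terms in $\psi_1$ cancel the contribution of the bad indices, and what remains is \eqref{Eq:Nu}.
\end{proof}

\section{Conclusions}

For Gaussian matrices, the average number of measurements needed by $\ell_1$-$\ell_1$ or $\ell_1$-$\ell_2$ minimization is given, to within $1/2$, by a scalar minimization. For $\ell_1$-$\ell_1$ minimization, the formula depends only on $\beta$ and five counts, and it shows that the best weight generally differs from $1$. The underlying fact is that fixing one parameter of a convex family of sets raises the expected squared distance by at most one. This fact does not involve sparsity, so the same accuracy holds for other convex regularizers, such as total variation and the nuclear norm.

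\end{document}
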